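\documentclass[10pt,reqno]{article}
\usepackage[letterpaper,hmargin=1in,top=1in,bottom=1.2in]{geometry}
\usepackage{amsthm,amsmath,amssymb,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=3pt}

\title{A Rank One Spike and the LFL for the $\beta$ Corner Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bao and Xu recently proved the law of fractional logarithm (LFL) for the largest particle of the Gaussian $\beta$ corner process, for all $\beta>0$. We give a shorter proof, which uses neither eigenvalue rigidity nor a coupling of two processes. The main observation is that, by the FKG inequality, the covariance between the largest particles of two levels is controlled by the effect of a rank one spike on each level separately. The same spike gives the short range correlation estimate, and a short proof of the sharp upper bound on the right tail for all $\beta>0$.
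\end{abstract}

\noindent\textbf{2020 Mathematics Subject Classification.} 60B20, 60F15, 60E15.

\smallskip
\noindent\textbf{Keywords.} Gaussian $\beta$ corner process, law of fractional logarithm, FKG inequality, spiked ensemble.

\section{Introduction and main results}\label{sec:intro}

\subsection{Motivation}

Let $x_1^{(n)}$ be the largest particle of the Gaussian $\beta$ ensemble of size $n$. Ram\'irez, Rider and Vir\'ag \cite{RRV} showed that
\[
X_n:=n^{1/6}\bigl(x_1^{(n)}-2\sqrt n\bigr)
\]
converges in law to the Tracy--Widom $\beta$ distribution. When the ensembles of all sizes live on one probability space, as the minors of an infinite GUE matrix do, one can ask how large and how small $X_n$ becomes along the sequence. The answer is known as the \emph{law of fractional logarithm} (LFL). For the GUE, the upper limit was found by Paquette and Zeitouni \cite{PZ}, and the lower limit by Baslingker, Basu, Bhattacharjee and Krishnapur \cite{BBBK-LFL}. Real and complex Wigner matrices were treated by Bao, Cipolloni, Erd\H os, Henheik and Kolupaiev \cite{BCEHK}.

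For general $\beta$ the minors are replaced by the Gaussian $\beta$ corner process, whose LFL is a theorem of Bao and Xu \cite{BX}. They drive two copies of the process with the same noise and show that the copies merge. This takes a contraction estimate, a count of the steps at which it applies, and the optimal rigidity theorem of Bourgade, Erd\H os and Yau \cite{BEY}. Rigidity is used again to compare nearby levels, and for $\beta<1$ a localization argument is added to bound the right tail. The purpose of this paper is to prove their theorem without any of these steps.

\subsection{Main results}

Fix $\beta>0$ and put $\theta=\beta/2$. Let $\mu_n$ be the probability measure on $\{x_1>\dots>x_n\}$ with density proportional to $e^{-\theta|x|^2/2}\prod_{i<j}(x_i-x_j)^\beta$. Given such an $x$, let $\Lambda_n(x,\dd y)$ be the probability measure on $\{x_1>y_1>x_2>\dots>y_{n-1}>x_n\}$ with density proportional to $\prod_{i<j}(y_i-y_j)\prod_{i,j}|y_i-x_j|^{\theta-1}$.

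\begin{defn}[see \cite{GS}]
The Gaussian $\beta$ corner process is the sequence of rows $x^{(1)},x^{(2)},\dots$ such that, for each $N$, the rows $x^{(N)},x^{(N-1)},\dots,x^{(1)}$ form a Markov chain with initial law $\mu_N$ and transition kernels $\Lambda_N,\dots,\Lambda_2$.
\end{defn}

The following two statements are Theorem 1.2 and Corollary 1.3 of \cite{BX}. Only the proof given here is new.

\begin{thm}[Law of fractional logarithm]\label{thm:LFL}
Let $\beta>0$. With probability one,
\[
\limsup_{n\to\infty}\frac{X_n}{(\log n)^{2/3}}=(2\beta)^{-2/3},
\qquad
\liminf_{n\to\infty}\frac{X_n}{(\log n)^{1/3}}=-(8/\beta)^{1/3}.
\]
Both limits remain valid if $X_n$ is replaced by $n^{1/6}(-x_n^{(n)}-2\sqrt n)$.
\end{thm}

\begin{cor}[Limit points]\label{cor:points}
With probability one, and at either edge, the finite limit points of $X_n/(\log n)^{2/3}$ fill $[0,(2\beta)^{-2/3}]$, and those of $X_n/(\log n)^{1/3}$ fill $[-(8/\beta)^{1/3},\infty)$.
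\end{cor}

\subsection{Proof ideas}\label{subsec:ideas}

As in \cite{PZ,BBBK-LFL,BCEHK,BX}, the theorem is deduced from tail estimates, decorrelation of distant levels, and correlation of nearby levels. We approach all three through one function.

\paragraph{The secular function and the spike.}
Set
\[
F_n(z):=\prod_{j\le n}\bigl(z-x_j^{(n)}\bigr)\Big/\prod_{i<n}\bigl(z-x_i^{(n-1)}\bigr).
\]
We use three classical descriptions of $F_n$. The first two are its partial fraction expansions,
\begin{equation}\label{eq:secular}
F_n(z)=z-g_n-\sum_{i<n}\frac{\xi_{n,i}}{z-x_i^{(n-1)}},
\qquad
\frac1{F_n(z)}=\sum_{j\le n}\frac{w_{n,j}}{z-x_j^{(n)}}.
\end{equation}
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item The variables $g_n,\xi_{n,i}$, $n\ge1$, $1\le i<n$, are all independent. Each $g_n$ is $\mathcal N(0,1/\theta)$, and each $\xi_{n,i}$ is Gamma with shape $\theta$ and mean $1$ \cite[Proposition 4.3.2]{Forrester}, \cite[Section 9]{NV}.
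\item The vector $w_n$ is $\mathrm{Dirichlet}(\theta,\dots,\theta)$ and is independent of $x^{(n)}$ \cite[Chapter 4]{Forrester}.
\item The function $1/F_n$ has the same law as $z\mapsto\langle e_1,(z-H)^{-1}e_1\rangle$ \cite[Theorem 2.12]{DE}. Here $H$ is the $n\times n$ symmetric tridiagonal matrix with independent entries $H_{jj}\sim\mathcal N(0,1/\theta)$ and $H_{j,j+1}=b_j>0$, where $b_j^2$ is Gamma with shape $(n-j)\theta$ and mean $n-j$.
\end{enumerate}
Expanding \eqref{eq:secular} at infinity gives
\begin{equation}\label{eq:g}
g_n=\sum_{j\le n}w_{n,j}x_j^{(n)}.
\end{equation}

On $(x_1^{(n-1)},\infty)$ the function $F_n$ increases from $-\infty$ to $\infty$. Let $\lambda_n(a)$ be the largest solution of $F_n(z)=a$. It increases with $a$, and $\lambda_n(0)=x_1^{(n)}$. By (F3), it has the law of the largest eigenvalue of the \emph{spiked} matrix $H+ae_1e_1^{\mathsf T}$. Passing from $\lambda_n(0)$ to $\lambda_n(a)$ amounts to adding $a$ to the Gaussian variable $g_n$, so (F1) gives, for bounded measurable $\phi$,
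\begin{equation}\label{eq:tilt}
\E\,\phi(\lambda_n(a))=\E\bigl[\phi(x_1^{(n)})\,e^{\theta ag_n-\theta a^2/2}\bigr].
\end{equation}

\paragraph{Long range decorrelation.}
A spike creates an outlier once it exceeds $\sqrt n$ \cite{BBP,BV}. Let $N\le m<n\le 4N$ with $n-m=TN^{2/3}$ and $T$ large, and choose $a$ just above $\sqrt m$. At level $m$ this spike pushes the largest particle above its usual range. At level $n$ it is subcritical, and it moves $X_n$ by only about $1/T$. By the FKG inequality, no information about $X_m$ can raise $X_n$ by more than the spike does. This is Proposition~\ref{prop:spike}, the main new step.

The resulting bound on the covariance of two smoothed tail indicators is essentially $p/T$, where $p$ is the tail probability. This is much weaker than the approximate factorization proved in \cite{BX}, which we do not recover. It suffices because the sum of $1/T$ costs only a logarithm in the second moment method.

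\paragraph{Short range correlation and the right tail.}
Comparing two values of the spike gives the sharp upper bound on the right tail (Appendix~\ref{app}). Together with one test vector, this locates $\lambda_n(a)$ for two values of $a$ near $\sqrt n$. These two bounds take the place of rigidity. They control both the effect of a subcritical spike and the increment $x_1^{(n)}-x_1^{(n-1)}$ (Proposition~\ref{prop:step}).

\paragraph{Inputs and earlier ideas.}
Besides (F1)--(F3) and the FKG inequality, the only substantial results we quote are three one-level tail bounds from \cite{BBBK-Tails}, which are also quoted in \cite{BX}. No result of \cite{BX} is used.

Several ideas are borrowed. Summing one-sided increment bounds to get the correlation estimate comes from \cite{BCEHK,BX}. Yang \cite{Yang} used a smoothed count of excursions for the LFL of sample covariance matrices. Covariance bounds based on positive association go back to Newman \cite{Newman}, and were applied to maxima of Airy processes by Pu \cite{Pu}. Spiked corner processes are studied in \cite{PX,LS}. Test vectors for $H$ are standard \cite{RRV,LR}. The appendix is modeled on the comparison of two boundary parameters in last passage percolation by Emrah, Janjigian and Sepp\"al\"ainen \cite{EJS}.

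\subsection{Notation}

We fix $\eps\in(0,1/20)$, to be chosen in Section~\ref{sec:main}, and all sizes $n,N$ are large. We write $a\lesssim b$ for $a\le Cb$, where $C$ may depend on $\beta$, $\eps$ and the exponent $D$ below. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $O(n^{-D})$ for every $D$. This is preserved by intersecting polynomially many events. If $Y_1,\dots,Y_k$ are independent and their moments of each order are uniformly bounded, then the Marcinkiewicz--Zygmund and Markov inequalities give
\begin{equation}\label{eq:MZ}
\Bigl|\sum_{j\le k}(Y_j-\E Y_j)\Bigr|\le n^{\eps}\sqrt k\qquad\text{w.o.p.}
\end{equation}
Monotonicity on $\R^d$ is meant coordinatewise and in the weak sense.

\section{Proofs of the main results}\label{sec:main}

We state the three estimates and deduce the theorem from them.

\begin{pro}[Tail estimates]\label{prop:tails}
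For every $\delta>0$ there is $t_0$ such that, whenever $t_0\le t\le n^{1/10}$,
\[
\Bigl|\log\P(X_n\ge t)+\frac{2\beta}3t^{3/2}\Bigr|\le\delta t^{3/2},
\qquad
\Bigl|\log\P(X_n\le-t)+\frac{\beta}{24}t^{3}\Bigr|\le\delta t^{3}.
\]
In particular, $|X_n|\le n^\eps$ w.o.p.
\end{pro}

\begin{proof}
The lower bound on the right tail and the two bounds on the left tail hold for all $\beta>0$ by Theorems 1.3(i), 1.4(i) and 1.5(i) of \cite{BBBK-Tails}, numbered as in the arXiv version. The upper bound on the right tail follows from Proposition~\ref{prop:right}.
\end{proof}

\begin{pro}[Decorrelation estimate]\label{prop:dec}
Let $\sigma\in\{+,-\}$, $t\in\R$ and $f(x)=\min\{1,(\sigma x-t)_+\}$. If $N\le m<n\le4N$ and $n-m\ge N^{2/3+4\eps}$, then for every $D>0$, uniformly in $t$,
\[
\bigl|\Cov\bigl(f(X_m),f(X_n)\bigr)\bigr|\lesssim\frac{N^{2/3+3\eps}}{n-m}\,\P(\sigma X_n\ge t-1)+N^{-D}.
\]
\end{pro}

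\begin{pro}[Correlation estimate]\label{prop:cor}
With overwhelming probability, $X_n\ge X_m-1$ for all $N\le m\le n\le4N$ with $n-m\le N^{2/3-4\eps}$.
\end{pro}

These two propositions are proved in Sections~\ref{sec:dec} and~\ref{sec:cor}.

\begin{proof}[Proof of Theorem~\ref{thm:LFL}]
The map $x_i^{(n)}\mapsto-x_{n+1-i}^{(n)}$ preserves the law of the process, so we consider only the upper edge. Fix a sign $\sigma$ and $c>0$, and set
\[
(s,\alpha)=\Bigl(\frac23,\ \frac{2\beta}3c^{3/2}\Bigr)\ \text{ if }\sigma=+,
\qquad
(s,\alpha)=\Bigl(\frac13,\ \frac{\beta}{24}c^{3}\Bigr)\ \text{ if }\sigma=-.
\]
Then $\alpha=1/3$ exactly when $c=(2\beta)^{-2/3}$, respectively $c=(8/\beta)^{1/3}$. It therefore suffices to show that $\limsup_n\sigma X_n/(\log n)^s$ is almost surely at most $c$ when $\alpha>1/3$, and at least $c$ when $\alpha<1/3$.

Choose $\eps$ with $4\eps<|\alpha-1/3|$, and let $N$ run through the powers of two. Put $t=c(\log N)^s$, let $f$ be as in Proposition~\ref{prop:dec}, and define
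\[
S_N:=\sum_{n=N}^{4N}f(X_n).
\]
By Proposition~\ref{prop:tails}, $\P(\sigma X_n\ge t+u)=N^{-\alpha+o(1)}$ uniformly for $N\le n\le4N$ and $|u|\le1$. Hence $\E f(X_n)=N^{-\alpha+o(1)}$ and $\E S_N=N^{1-\alpha+o(1)}$.

\smallskip
\textit{Step 1: the case $\alpha>1/3$.}
Suppose that the event of Proposition~\ref{prop:cor} holds and that $\sigma X_m\ge t+2$ for some $m\in[3N/2,3N]$. Then $f(X_n)=1$ for every $n$ with $0\le\sigma(n-m)\le N^{2/3-4\eps}$, so $S_N\ge N^{2/3-4\eps}$. By Markov's inequality,
\[
\P\Bigl(\max_{3N/2\le m\le3N}\sigma X_m\ge t+2\Bigr)\le N^{1/3-\alpha+4\eps+o(1)}+O(N^{-1}).
\]
This is summable over powers of two, and the intervals $[3N/2,3N]$ cover all large integers. By Borel--Cantelli, almost surely $\sigma X_m\le c(\log m)^s+2$ for all large $m$.

\smallskip
\textit{Step 2: the case $\alpha<1/3$.}
There are $O(N^{5/3+4\eps})$ pairs with $|n-m|<N^{2/3+4\eps}$, and for each of them $\Cov(f(X_m),f(X_n))\le\E f(X_n)$. For the other pairs we use Proposition~\ref{prop:dec} with $D=2$. This gives
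\[
\Var S_N\lesssim\bigl(N^{5/3+4\eps}+N^{5/3+3\eps}\log N\bigr)N^{-\alpha+o(1)}+1.
\]
By Chebyshev's inequality,
\[
\P(S_N=0)\le\frac{\Var S_N}{(\E S_N)^2}\le N^{\alpha-1/3+4\eps+o(1)},
\]
which is again summable. So almost surely, for every large $N$, some $n\in[N,4N]$ satisfies $\sigma X_n>c(\log N)^s$. Since $\log n\sim\log N$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:points}]
We argue as in \cite{BX}. Let $Y_n=X_n/(\log n)^s$ with $s\in\{1/3,2/3\}$. Almost surely, $X_{n+1}\ge X_n-1$ and $|X_n|\le n^\eps$ for all large $n$, so $\liminf(Y_{n+1}-Y_n)\ge0$. Any value strictly between $\liminf Y_n$ and $\limsup Y_n$ is crossed downward infinitely often, by steps that tend to zero, and is therefore a limit point. By Theorem~\ref{thm:LFL}, $\liminf Y_n=0$ when $s=2/3$, and $\limsup Y_n=\infty$ when $s=1/3$.
\end{proof}

\section{Proof of the decorrelation estimate}\label{sec:dec}

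The following inequality reduces decorrelation to statements about one level at a time.

\begin{pro}[Comparison with a spike]\label{prop:spike}
Let $2\le m<n$, $a\ge0$ and $z\in\R$. Let $\phi,\psi:\R\to[0,1]$ be measurable, with $\psi$ monotone. Then
\[
\bigl|\Cov\bigl(\phi(x_1^{(m)}),\psi(x_1^{(n)})\bigr)\bigr|
\le\E\bigl|\psi(\lambda_n(a))-\psi(\lambda_n(0))\bigr|
+\P(\lambda_m(a)<z)+\P(\lambda_m(0)>z).
\]
\end{pro}

The one-level statements are collected next and proved in Section~\ref{sec:cor}. Put
\[
\ell_n:=n^{1/6+\eps},\qquad\eta_n:=n^{-1/6+2\eps}.
\]

\begin{pro}[One step estimates]\label{prop:step}
With overwhelming probability:
\begin{enumerate}
\item $\lambda_n(\sqrt n-\ell_n)<2\sqrt n+\eta_n$ and $\lambda_n(\sqrt n+4\ell_n)>2\sqrt n+2\eta_n$;
\item $0<\lambda_n(a)-x_1^{(n-1)}\le 60\,n^{3\eps}/(\sqrt n-a)$ for all $0\le a\le\sqrt n-2\ell_n$;
\item $x_1^{(n)}-x_1^{(n-1)}\ge(1-64\,n^{-1/3+\eps})\,\xi_{n,1}/\sqrt n$.
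\end{enumerate}
\end{pro}

\begin{proof}[Proof of Proposition~\ref{prop:dec}, assuming Propositions~\ref{prop:spike} and~\ref{prop:step}]
Apply Proposition~\ref{prop:spike} to $f(X_m)$ and $f(X_n)$, with $a=\sqrt m+4\ell_m$ and $z=2\sqrt m+\eta_m$. The two probabilities are $O(N^{-D})$ by Proposition~\ref{prop:step}(i) at level $m$.

Since $n-m\ge N^{2/3+4\eps}$, we have $\sqrt n-a\ge(n-m)/(8\sqrt N)\ge2\ell_n$. Proposition~\ref{prop:step}(ii) at level $n$ therefore gives, w.o.p.,
\[
0\le n^{1/6}\bigl(\lambda_n(a)-\lambda_n(0)\bigr)\le d:=C\,\frac{N^{2/3+3\eps}}{n-m}\le1.
\]
Finally, $|f(x+u)-f(x)|\le d\,\one\{\sigma x\ge t-1\}$ for $0\le u\le d$. Taking $x=X_n$ bounds the expectation in Proposition~\ref{prop:spike} by $d\,\P(\sigma X_n\ge t-1)+O(N^{-D})$.
\end{proof}

To prove Proposition~\ref{prop:spike}, we first show that a spike placed in the first row acts on all rows at once. For $\beta=1,2$ this is just the exchangeability of the diagonal entries of the matrix. In general it is a case of the known symmetry of multivariate Bessel functions (see \cite[Section 3.1]{PX}). We include a direct proof.

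\begin{lem}\label{lem:exchange}
The pairs $(x^{(n)},g_1)$ and $(x^{(n)},g_n)$ have the same law.
\end{lem}

\begin{proof}
For a row $x$ of any length, let $W_x=\sum_jw_jx_j$, where $w$ is an independent $\mathrm{Dirichlet}(\theta,\dots,\theta)$ vector of that length. By \eqref{eq:g} and (F2), $W_x$ has the law of $g_n$ given $x^{(n)}=x$. Also $g_1=x_1^{(1)}=W_{x^{(1)}}$. By induction along the downward chain, it is enough to show that $W_y$ and $W_x$ have the same law when $x$ is fixed and $y\sim\Lambda_n(x,\cdot)$.

We use the standard Dirichlet and Beta integrals
\[
\E\Bigl(\sum_{j\le n}w_jc_j\Bigr)^{-n\theta}=\prod_{j\le n}c_j^{-\theta},
\qquad
\int_0^\infty\frac{u^{\theta-1}\,\dd u}{(A+uB)^{n\theta}}=\kappa\,A^{-(n-1)\theta}B^{-\theta},
\]
where $c_j,A,B>0$ and $\kappa=\Gamma(\theta)\Gamma((n-1)\theta)/\Gamma(n\theta)$. Let $z>x_1$, $p(z)=\prod_j(z-x_j)$ and $G=\sum_jw_j/(z-x_j)$. By (F2), $\prod_i(z-y_i)$ has the law of $p(z)G$. Using the Dirichlet integral first in dimension $n-1$ and then twice in dimension $n$, we get
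\begin{align*}
\kappa\,\E(z-W_y)^{-(n-1)\theta}
&=\kappa\,p(z)^{-\theta}\,\E G^{-\theta}
=p(z)^{-\theta}\int_0^\infty u^{\theta-1}\,\E(1+uG)^{-n\theta}\,\dd u\\
&=\int_0^\infty u^{\theta-1}p(z+u)^{-\theta}\,\dd u
=\int_0^\infty u^{\theta-1}\,\E(z-W_x+u)^{-n\theta}\,\dd u\\
&=\kappa\,\E(z-W_x)^{-(n-1)\theta}.
\end{align*}
Expanding in $1/z$ shows that the bounded variables $W_y$ and $W_x$ have the same moments.
\end{proof}

We use the FKG inequality in the following form \cite{FKG,KR}. If a probability density $\rho$ on $\R^d$ satisfies $\rho(u\vee v)\rho(u\wedge v)\ge\rho(u)\rho(v)$ for all $u,v$, then any two increasing square integrable functions have nonnegative covariance.

\begin{proof}[Proof of Proposition~\ref{prop:spike}]
Replacing $\psi$ by $1-\psi$ if necessary, assume that $\psi$ is increasing. Put $M=e^{\theta ag_1-\theta a^2/2}$, and define
\[
h(x)=\E\bigl[\psi(x_1^{(n)})\bigm|x^{(m)}=x\bigr],\qquad
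L(x)=\E\bigl[M\bigm|x^{(m)}=x\bigr],\qquad
\bar h(y)=\E\bigl[h(x^{(m)})\bigm|x_1^{(m)}=y\bigr].
\]

\textit{Step 1: $h$ and $L$ are increasing.}
By \eqref{eq:secular}, the row $x^{(k)}$ is the ordered spectrum of
\[
\begin{pmatrix}g_k&v^{\mathsf T}\\ v&\operatorname{diag}(x^{(k-1)})\end{pmatrix},
\qquad v_i=\sqrt{\xi_{k,i}}.
\]
By the min-max principle it is an increasing function of $x^{(k-1)}$. Iterating from $k=m+1$ to $n$ and using (F1), we see that $h$ is increasing on $\R^m$. By Lemma~\ref{lem:exchange}, $L(x)=\E\exp(\theta a\sum_jw_jx_j-\theta a^2/2)$, which is increasing because $a\ge0$.

\smallskip
\textit{Step 2: two applications of FKG.}
Given $x_1^{(m)}=y$, the other particles of row $m$ have a law $\nu_y$ on $\R^{m-1}$ with density proportional to
\[
\prod_{j\ge2}e^{-\theta x_j^2/2}(y-x_j)_+^\beta\prod_{2\le i<j}(x_i-x_j)_+^\beta.
\]
Each factor satisfies the FKG condition. For the factors in two variables this follows from $(s'-t')(s-t)-(s'-t)(s-t')=(s'-s)(t'-t)$. So FKG applies to $\nu_y$, on whose support $h(y,\cdot)$ and $L(y,\cdot)$ are bounded. This gives
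\begin{equation}\label{eq:fkg}
\E\bigl[L(x^{(m)})h(x^{(m)})\bigr]\ge\E\bigl[L(x^{(m)})\bar h(x_1^{(m)})\bigr].
\end{equation}
Next, if $y<y'$, then $\dd\nu_y/\dd\nu_{y'}$ is proportional to $\prod_{j\ge2}\bigl((y-x_j)_+/(y'-x_j)\bigr)^\beta$, which is bounded and decreasing. By FKG for $\nu_{y'}$,
\[
\bar h(y)=\int h(y,\cdot)\,\dd\nu_y\le\int h(y,\cdot)\,\dd\nu_{y'}\le\bar h(y').
\]
Thus $\bar h$ is increasing.

\smallskip
\textit{Step 3: conclusion.}
By Lemma~\ref{lem:exchange} and \eqref{eq:tilt}, weighting by $M$ gives $x_1^{(k)}$ the law of $\lambda_k(a)$, for every $k$. The Markov property and \eqref{eq:fkg} now yield
\begin{align*}
\E\,\psi(\lambda_n(a))
&=\E\bigl[M\psi(x_1^{(n)})\bigr]
=\E\bigl[L(x^{(m)})h(x^{(m)})\bigr]\\
&\ge\E\bigl[M\bar h(x_1^{(m)})\bigr]
=\E\,\bar h(\lambda_m(a))
\ge\bar h(z)-\P(\lambda_m(a)<z).
\end{align*}
Let $q=\E\,\psi(\lambda_n(0))$. The last display says that
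\[
\bar h(z)-q\le\E\bigl[\psi(\lambda_n(a))-\psi(\lambda_n(0))\bigr]+\P(\lambda_m(a)<z).
\]
The covariance in question equals $\E[\phi(x_1^{(m)})Z]$, where $Z=\bar h(x_1^{(m)})-q$ has mean zero. Since $0\le\phi\le1$ and $\bar h$ is increasing with values in $[0,1]$, its absolute value is at most
\[
\E Z_+\le(\bar h(z)-q)_++\P(x_1^{(m)}>z).
\]
Combining the last two displays proves the proposition.
\end{proof}

\section{Proof of the correlation estimate}\label{sec:cor}

\begin{proof}[Proof of Proposition~\ref{prop:cor}, assuming Proposition~\ref{prop:step}]
There are only polynomially many pairs, so we may fix $m$ and $n$. Summing Proposition~\ref{prop:step}(iii) and applying \eqref{eq:MZ} gives, w.o.p.,
\[
x_1^{(n)}-x_1^{(m)}
\ge\frac{1-CN^{-1/3+\eps}}{\sqrt n}\sum_{k=m+1}^n\xi_{k,1}
\ge\frac{n-m}{\sqrt n}-CN^{-1/6-\eps},
\]
where we used $n-m\le N^{2/3-4\eps}$. Also $2\sqrt n-2\sqrt m=(n-m)/\sqrt n+O(N^{-1/6-\eps})$. Subtracting and multiplying by $n^{1/6}$, we obtain
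\[
X_n\ge(n/m)^{1/6}X_m-CN^{-\eps}.
\]
Since $(n/m)^{1/6}=1+O(N^{-1/3})$ and $|X_m|\le m^\eps$ w.o.p., the right side is at least $X_m-1$.
\end{proof}

It remains to prove the one step estimates.

\begin{proof}[Proof of Proposition~\ref{prop:step}]
Write $\ell=\ell_n$, $\eta=\eta_n$, $z_1=2\sqrt n+\eta$ and $z_2=2\sqrt n+2\eta$.

\smallskip
\textit{Part} (i).
The first inequality follows from Proposition~\ref{prop:right} with $t=n^{2\eps}$. For the second we use the matrix $H$ of (F3). Let $k=\lceil n^{1/3-\eps}\rceil$ and $u_j=(1-(j-1)/k)_+$. Since $u_1=1$ and $2\sum_j(u_j^2-u_ju_{j+1})=u_1^2+\sum_j(u_j-u_{j+1})^2$, we have
\[
\langle u,(z_2-H)u\rangle=\sqrt n\Bigl(1+\frac1k\Bigr)+2\eta\sum_ju_j^2+R,
\qquad
R:=\sum_{j\le k}\bigl(2(\sqrt n-b_j)u_ju_{j+1}-H_{jj}u_j^2\bigr).
\]
The first two terms add up to at most $\sqrt n+3\ell+2\eta$.

To bound $R$, let $j\le k$ and $\bar b_j=\sqrt{n-j}$. The variables $|b_j-\bar b_j|\le|b_j^2-\bar b_j^2|/\bar b_j$ have uniformly bounded moments of each order, and $\bar b_j-\E b_j=\E(b_j-\bar b_j)^2/(2\bar b_j)$. Hence $\E(\sqrt n-b_j)=O(j/\sqrt n)$, and \eqref{eq:MZ} gives
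\[
|R|\lesssim k^2/\sqrt n+n^\eps\sqrt k=o(\ell)\qquad\text{w.o.p.}
\]
Thus $\langle u,(z_2-H)u\rangle<(\sqrt n+4\ell)u_1^2$ w.o.p. On this event $H+(\sqrt n+4\ell)e_1e_1^{\mathsf T}$ has an eigenvalue above $z_2$.

\smallskip
\textit{Part} (ii).
Write $y_i=x_i^{(n-1)}$. By part (i) and Proposition~\ref{prop:tails}, w.o.p.,
\[
0<z_1-y_1\le2\eta,\qquad\sqrt n-\ell<F_n(z_1)<F_n(z_2)<\sqrt n+4\ell.
\]
The rest of the argument is deterministic. For $y_1<z<z_2$, the first formula in \eqref{eq:secular} gives
\[
Q(z):=\frac{F_n(z_2)-F_n(z)}{z_2-z}=1+\sum_{i<n}\frac{\xi_{n,i}}{(z_2-y_i)(z-y_i)}.
\]
In particular $Q(z_1)\le5\ell/\eta$. Let $\lambda=\lambda_n(a)$, which lies in $(y_1,z_1)$, and put $r=\lambda-y_1$. For every $i$,
\[
1\le\frac{z_1-y_i}{\lambda-y_i}\le\frac{z_1-y_1}{r}\le\frac{2\eta}r.
\]
Comparing term by term, $Q(\lambda)\le(2\eta/r)Q(z_1)\le10\ell/r$. Since $z_2-\lambda\le3\eta$ and $a\le\sqrt n-2\ell$,
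\[
\frac{\sqrt n-a}2\le F_n(z_2)-a=(z_2-\lambda)Q(\lambda)\le\frac{30\,\eta\ell}r.
\]
As $\eta\ell=n^{3\eps}$, this proves (ii).

\smallskip
\textit{Part} (iii).
Take $a=0$ and keep only the term $i=1$ in $Q(\lambda)$. Using $z_2-y_1\ge\eta$, we get
\[
\sqrt n+4\ell\ge(z_2-\lambda)Q(\lambda)\ge\frac{z_2-\lambda}{z_2-y_1}\cdot\frac{\xi_{n,1}}r\ge\Bigl(1-\frac r\eta\Bigr)\frac{\xi_{n,1}}r.
\]
Here $\ell/\sqrt n=n^{-1/3+\eps}$, and $r/\eta\le60\,n^{-1/3+\eps}$ by (ii). Solving for $r=x_1^{(n)}-x_1^{(n-1)}$ gives (iii).
\end{proof}

\appendix
\section{The right tail upper bound for all \texorpdfstring{$\beta>0$}{beta>0}}\label{app}

This appendix uses only the facts listed in Section~\ref{subsec:ideas}. For $a=0$, a bound with the same exponential rate is due to \cite{BBBK-Tails} when $\beta\ge1$, and is proved in \cite[Appendix A]{BX} when $\beta<1$.

\begin{pro}\label{prop:right}
For $1\le t\le n^{1/6}$ and $a\le\sqrt n-t^{1/2}n^{1/6}$, in particular for $a=0$,
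\[
\P\bigl(\lambda_n(a)\ge2\sqrt n+tn^{-1/6}\bigr)\lesssim t^{3/2}\exp\Bigl(-\frac{2\beta}3t^{3/2}\Bigr).
\]
\end{pro}

\begin{proof}
Let $z=2\sqrt n+tn^{-1/6}$ and $a_\pm=\sqrt n\pm t^{1/2}n^{1/6}$. By monotonicity it suffices to treat $a_-$. For $a>0$ set
\[
V(a)=(n\theta-1)\log a+\frac{\theta a^2}2-\theta az,
\qquad
\Psi(a)=e^{V(a)}\,\P(\lambda_n(a)\ge z).
\]
Write $x=x^{(n)}$ and $K_j(u)=u^{\theta-1}e^{\theta u(x_j-z)}\one\{u>0\}$. By \eqref{eq:tilt}, \eqref{eq:g} and (F2),
\[
\Psi(a)=a^{n\theta-1}\,\E\Bigl[\one\{x_1\ge z\}\,e^{\theta a\sum_jw_{n,j}(x_j-z)}\Bigr]
=\frac{\Gamma(n\theta)}{\Gamma(\theta)^n}\,\E\bigl[\one\{x_1\ge z\}\,(K_1*\dots*K_n)(a)\bigr].
\]
The second equality is the substitution $u_j=aw_{n,j}$ in the Dirichlet density.

When $x_1\ge z$, the exponential factor in $K_1$ is increasing. Moreover $u^\theta-(u-d)_+^\theta\le\max\{1,\theta\}\,d\,u^{\theta-1}$ for $u,d>0$. Therefore
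\[
\int_{u-d}^uK_1(v)\,\dd v\le\max\{1,1/\theta\}\,d\,K_1(u)\qquad(u\in\R,\ d>0).
\]
Convolving with $K_2*\dots*K_n$ and taking expectations shows that $\Psi$ satisfies the same inequality. Hence
\begin{equation}\label{eq:twospikes}
\P(\lambda_n(a_-)\ge z)\int_{a_-}^{a_+}e^{V(a)}\,\dd a
\le\int_{a_-}^{a_+}\Psi(a)\,\dd a
\lesssim(a_+-a_-)\Psi(a_+)
\le(a_+-a_-)\,e^{V(a_+)}.
\end{equation}

Now $V'(a)=\theta\bigl((a-\sqrt n)^2/a-tn^{-1/6}\bigr)-1/a$. In the variable $v$ defined by $a=\sqrt n+vn^{1/6}$, this reads
\[
\frac{\dd V}{\dd v}=\theta(v^2-t)+O(t^{3/2}n^{-1/3}),\qquad|v|\le t^{1/2}.
\]
Since $t^2\le n^{1/3}$, integration gives $V(a_+)-V(a_-)=-\frac{4\theta}3t^{3/2}+O(1)$. Also $|\dd V/\dd v|\lesssim t$, so $V\ge V(a_-)-C$ on $[a_-,a_-+n^{1/6}/t]\subset[a_-,a_+]$. Inserting these bounds and $a_+-a_-=2t^{1/2}n^{1/6}$ into \eqref{eq:twospikes} proves the proposition, because $4\theta/3=2\beta/3$.
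\end{proof}

\end{document}
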